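\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\fI}{\mathfrak I}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Quasiregular non-ellipticity of Semmes spaces without moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 30L10}
\keywords{quasiregular ellipticity, decomposition spaces, Semmes metrics, circulation}

\begin{abstract}
We give a short proof of the theorem of Pankka, Rajala, and Wu that a self-similar decomposition space $\bS^3/G$ of large circulation admits no non-constant quasiregular map from $\R^3$. The proof uses no modulus estimates and no Picard theorem, and it includes the critical order of circulation.
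\end{abstract}

\maketitle

\section{Introduction}

In this article, we reprove the general non-ellipticity theorem of Pankka, Rajala, and Wu \cite{PRW} for self-similar decomposition spaces.

The model case is the Bing double. Place two clasped solid tori in a solid torus $H$, so that each is contractible in $H$ but together they go around it, and repeat this in every new torus. Collapsing the components of the limit set gives a topological $3$-sphere $\bS^3/\Bd$. Semmes \cite{S} gave it a metric in which all the tori have the same shape. One self-clasped torus in place of two gives the Whitehead space $\bS^3/\Wh$.

A general \emph{initial package} puts $m$ copies of a cube-with-handles $H$ into $H$. Its \emph{circulation} $w_k$ counts how often a disk spanning a fixed meridian of $H$ has to cross the longitudes of the $k$th generation. The order of circulation is at least $\omega$ if $w_k\ge c\,\omega^k$. Section \ref{sec:def} has the precise definitions.

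\begin{theorem}\label{thm:main}
Let $\fI=(H,H_1,\ldots,H_m,\varphi_1,\ldots,\varphi_m)$ be an initial package with $m\ge2$ and with every $H_i$ contractible in $H$. If its order of circulation is at least $\omega$, where $\omega\ge m^{2/3}$, then for no Semmes metric $d_\lambda$, $0<\lambda<1$, is there a non-constant quasiregular map $\R^3\to(\bS^3/G_\fI,d_\lambda)$.
\end{theorem}

For $\omega>m^{2/3}$ this is \cite[Theorem 5.2]{PRW}. We also recover the accompanying theorem on omitted values \cite[Theorem 5.4]{PRW}, as Theorem \ref{thm:omit}, and the two applications \cite[Theorems 1.2 and 1.3]{PRW}.

\begin{corollary}\label{cor:examples}
For any Semmes metrics, there is no non-constant quasiregular map $\R^3\to\bS^3/\Bd$ and no BLD-map $\R^3\to\bS^3/\Wh$.
\end{corollary}

The results of \cite{PRW} on the open Whitehead manifold and on maps onto $\bS^3$ are independent of these, and we do not discuss them.

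Obstructions of this kind begin with Semmes \cite{S}, who treated quasisymmetric maps using an intersection count of Freedman and Skora \cite{FS}. Heinonen and Wu \cite{HW} and Pankka and Wu \cite{PW} turned the count into modulus estimates; the threshold $m^{2/3}$ comes from \cite{PW}. The proof in \cite{PRW} has four parts: a lower modulus bound for longitudes, an upper modulus bound for their lifts, Poletsky's inequality for maps into generalized manifolds \cite{OR}, and the Picard theorem of Holopainen and Rickman \cite{HR}.

We replace the first three by one estimate. Suppose that $f$ takes a singular value, and let $u_k$ be $f$ read in the charts of the $m^k$ pieces of generation $k$. The area formula, H\"older's inequality, and the distortion inequality give, in this order,
\[
w_k\lesssim\int|Du_k|^2\lesssim\Big(\int|Du_k|^3\Big)^{2/3}\lesssim m^{2k/3}.
\]
We replace the Picard theorem by one integration by parts against a self-similar $2$-form.

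Several ingredients are borrowed. The idea of lifting a meridian, coning off the lift, and translating the cone is from \cite{PRW}, and parallel families of longitudes are used in \cite{HW}. Freedman and He \cite{FH} bound crossing numbers by a conformally invariant integral in a similar spirit. The integration by parts is the usual Caccioppoli argument, and the $2$-form is a variant of the flows in the Kelvin--Nevanlinna--Royden criterion \cite{GT}.

Section \ref{sec:def} fixes the notation. Section \ref{sec:top} contains the topology. It also settles three points that are passed over in \cite{PRW}: a lifted meridian may close up only after several turns, the image of the cone may leave $H$, and this image may meet the singular set. The theorems are proved in Section \ref{sec:proof}.

\section{Semmes spaces, circulation, and quasiregular maps}\label{sec:def}

\subsection{Semmes spaces}
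An \emph{initial package} $\fI$ consists of a smooth cube-with-handles $H\subset\R^3\subset\bS^3$ and diffeomorphisms $\varphi_i\colon H\to H_i$, $1\le i\le m$, onto disjoint subsets of $\inte H$. For a word $I=i_1\cdots i_k$, possibly empty, put $|I|=k$ and
\[
\varphi_I=\varphi_{i_1}\circ\cdots\circ\varphi_{i_k},\quad H_I=\varphi_I(H),\quad L_k=\bigcup_{|I|=k}H_I,\quad L_\infty=\bigcap_kL_k.
\]
We assume throughout that every $H_i$ is contractible in $H$. Then each component of $L_{k+1}$ is contractible in $L_k$.

Let $\pi\colon\bS^3\to X=\bS^3/G_\fI$ collapse each component of $L_\infty$ to a point. We call $Z=\pi(L_\infty)$ the \emph{singular set} and identify $X\setminus Z$ with $M=\bS^3\setminus L_\infty$. Each point of $Z$ has a neighborhood basis consisting of sets $\pi(H_I)$. The sets $M$ and $\inte H_I\setminus L_\infty$ are connected.

For $0<\lambda<1$, the manifold $M$ has a Riemannian metric $g$ with $\varphi_i^*g=\lambda^2g$ on $H\setminus L_\infty$, and $X$ is its completion. A \emph{Semmes metric} is a metric on $X$ bilipschitz equivalent to the completed distance.

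\subsection{Circulation}
A \emph{meridian} of $H$ is a simple loop on $\partial H$ that is contractible in $H$ but not on $\partial H$. A \emph{longitude} of $H$ is a PL $1$-cycle that meets every singular disk in $H$ bounded by a meridian. A longitude of $L_k$ is a sum of longitudes, one for each component. Fix a meridian $\alpha$ and set
\[
w_k=\min\#\big(|\sigma|\cap D(\bB^2)\big),
\]
where $\sigma$ runs over the longitudes of $L_k$ and $D\colon\bB^2\to H$ over the continuous extensions of $\alpha$. The \emph{order of circulation is at least $\omega$} if, for some $\alpha$ and $c>0$, we have $w_k\ge c\,\omega^k$ for all $k$.

By a \emph{core} we mean a polygonal wedge of circles $\Gamma\subset\inte H\setminus L_1$ of which $H$ is a regular neighborhood. Cores exist, since $L_1$ is a regular neighborhood of a graph and two graphs in general position are disjoint. Small translates of a core are cores. A core is a longitude, because $H\setminus\Gamma$ retracts onto $\partial H$. Hence the graph
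\[
\Sigma_k(\Gamma)=\bigcup_{|I|=k}\varphi_I(\Gamma)\subset L_k\setminus L_{k+1}
\]
is a longitude of $L_k$, once a homeomorphism supported in $L_k$ has made it PL. We use circulation only through the following consequence: for $\Sigma=\Sigma_k(\Gamma)$ and $F\subset\Sigma$,
\begin{equation}\label{eq:circ}
\text{if $\alpha$ is contractible in $H\setminus(\Sigma\setminus F)$, then $\#F\ge w_k$.}
\end{equation}

\subsection{Quasiregular maps}
Let $\Omega\subset\R^3$ be open. In \cite{PRW}, a non-constant continuous map $f\colon\Omega\to X$ is quasiregular if it is sense-preserving, discrete, and open, and its linear dilatation is finite everywhere and essentially bounded. For maps into a Riemannian manifold this definition is equivalent to the analytic one; see \cite{OR} or \cite[Theorem A]{GW}. Thus, with respect to $g$ and for some $K\ge1$,
\begin{equation}\label{eq:qr}
f\in W^{1,3}_\loc\quad\text{and}\quad|Df|^3\le KJ_f\ \text{ a.e.}\qquad\text{on }f^{-1}(M).
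\end{equation}
We need nothing more. From now on, \emph{quasiregular} means continuous, discrete, open, and satisfying \eqref{eq:qr}.

We use three standard facts. In the first two, $f$ is quasiregular and $B$ is an open ball with $\bar B\subset\Omega$.
\begin{itemize}
\item[(a)] A path in $M\setminus f(\partial B)$ has a lift in $B$ from any preimage in $B$ of its initial point \cite[II.3]{R}.
\item[(b)] On a domain in $M\setminus f(\partial B)$, the function $\#(B\cap f^{-1}(y))$ is bounded by the degree, which is constant there \cite[I.4]{R}.
\item[(c)] The area formula $\int_E|J_u|=\int\#(E\cap u^{-1}(y))\,dy$ holds for quasiregular maps between open sets of $\R^3$ \cite[I.4]{R}, and for continuous $W^{1,3}_\loc$-maps between open sets of $\R^2$ \cite{MM}.
\end{itemize}

\section{A surface that detects the circulation}\label{sec:top}

We recall a classical theorem of Papakyriakopoulos \cite{P}: \emph{the fundamental group of a connected open subset of $\bS^3$ is torsion-free.}

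\begin{lemma}\label{lem:root}
Let $\Sigma=\Sigma_k(\Gamma)$, let $F\subset\Sigma$ be finite, and put $Y=\inte H\setminus(\Sigma\setminus F)$. Let $\beta$ be a loop in $Y\setminus(\Sigma\cup L_\infty)$. If $\beta^n$ is contractible in $\pi(Y)$ for some $n\ge1$, then $\beta$ is contractible in $Y$.
\end{lemma}

\begin{proof}
Let $D\colon\bB^2\to\pi(Y)$ extend $\beta^n$. We first remove the singular values of $D$, in the way usual for cell-like decompositions \cite{D}. Take a compact surface $P\subset\inte\bB^2$ with $D^{-1}(Z)\subset\inte P$ and $D(P)\subset\pi(L_{k+2})$. Each boundary curve of $P$ is mapped into $L_{k+2}\setminus L_\infty$, so its image contracts in $L_{k+1}\subset Y$. Redefine $D$ by these contractions inside the outermost boundary curves. This shows that $\beta^n$ is contractible in $Y$.

Let $Y'$ be the union of $Y$ and small open balls about the points of $F$. It is open in $\R^3$, so $\beta$ is contractible in $Y'$ by the theorem of Papakyriakopoulos. Choose the balls in the charts $\varphi_I$, so small that their doubles are disjoint, lie in $\inte H\setminus\beta$, and meet $\Sigma$ in cones. Collapsing each ball radially to its center, within its double, maps $Y'$ into $Y$ and fixes $\beta$.
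\end{proof}

\begin{proposition}\label{prop:surface}
Let $f\colon\Omega\to\pi(\inte H)$ be quasiregular and onto. There exist a finite union of triangles $\Delta$ and numbers $\delta>0$ and $j\ge1$ such that $\Delta+x\subset\Omega$ and
\[
\#\big(\Sigma_k(\Gamma)\cap f(\Delta+x)\big)\ge w_k
\]
for all $|x|<\delta$, all $k>j$, and all cores $\Gamma$.
\end{proposition}

\begin{proof}
Since $f$ is discrete, open, and onto, the sets $f(B)\setminus f(\partial B)$, where $B$ is a ball with $\bar B\subset\Omega$, form an open cover of $Z$. By compactness, there is $j\ge1$ such that every $\pi(H_J)$ with $|J|=j$ lies in one of them.

We obtain $H$ from $H\setminus\inte L_j$ by attaching thickened disks along meridians $\beta_1,\ldots,\beta_r$ of the components of $L_j$, and then balls. As $\alpha$ is contractible in $H$, van Kampen's theorem shows that
\begin{equation}\label{eq:normal}
\text{$\alpha$ is a product of conjugates of the $\beta_i^{\pm1}$ in $\pi_1(H\setminus\inte L_j)$.}
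\end{equation}

Fix $i$ and a ball $B$ with $\beta_i\subset f(B)\setminus f(\partial B)$. Using (a), lift $\beta_i$ again and again in $B$. The base point has finitely many preimages in $B$, so one of them is visited twice. This gives a loop $\gamma$ in $B$ with $f\circ\gamma=\beta_i^{n_i}$ for some $n_i\ge1$. Approximate $\gamma$ by a polygon $\gamma'$, and let $\Delta_i$ be the cone over $\gamma'$ from a generic point of $B$. If the approximation is close and $\delta$ is small, then for $|x|<\delta$ we have $\Delta_i+x\subset B$, and $\gamma'+x$ is homotopic to $\gamma$ in the open set $B\setminus f^{-1}(\pi(L_{j+1}))$. Put $\Delta=\bigcup_i\Delta_i$.

Now let $|x|<\delta$, $k>j$, $\Sigma=\Sigma_k(\Gamma)$, and $F=\Sigma\cap f(\Delta+x)$. We may assume that $F$ is finite. Since $\Sigma\subset L_{j+1}$, the map $f$ takes both the homotopy and the cone $\Delta_i+x$ into $\pi(Y)$, where $Y=\inte H\setminus(\Sigma\setminus F)$. So $\beta_i^{n_i}$ is contractible in $\pi(Y)$. By Lemma \ref{lem:root}, every $\beta_i$ is contractible in $Y$. By \eqref{eq:normal}, $\alpha$ is contractible in $H\setminus(\Sigma\setminus F)$, and \eqref{eq:circ} gives $\#F\ge w_k$.
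\end{proof}

\section{Non-ellipticity of Semmes spaces}\label{sec:proof}

\subsection{Statements}
We prove the following two results.

\begin{theorem}\label{thm:omit}
Let $m\ge1$ and suppose that $\sum_kw_k^3/m^{2k}=\infty$. Then every quasiregular map $\R^3\to X$ omits $Z$.
\end{theorem}

\begin{proposition}\label{prop:liouville}
If $m\ge2$, then every continuous map $f\colon\R^3\to M$ satisfying \eqref{eq:qr} is constant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:examples} assuming these results]
If $w_k\ge c\,\omega^k$ and $\omega\ge m^{2/3}$, the series diverges. A quasiregular map $\R^3\to X$ then has its values in $M$, which is impossible for $m\ge2$. This proves Theorem \ref{thm:main}.

The Bing double has $m=2$ and the Whitehead continuum has $m=1$. Both have order of circulation at least $2$ by \cite[Lemma 2.4]{FS}; see \cite[Section 17]{PW}. This settles the Bing double.

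Let $f\colon\R^3\to\bS^3/\Wh$ be BLD, that is, a discrete open map that changes the lengths of paths by a bounded factor. Here $Z$ is a point, so $f^{-1}(M)$ is connected. After a reflection, $f$ is sense-preserving on this set \cite{V}, and hence quasiregular \cite{MV}. By Theorem \ref{thm:omit}, it omits $Z$. Join $f(0)$ to $Z$ by a path of finite length that stays in $M$ until its end. A maximal lift of this path has finite length and so converges in $\R^3$. By maximality its limit is mapped to $Z$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:omit}}
Suppose that $f(p)\in Z$. Choose a ball $B$ about $p$ with $f(p)\notin f(\partial B)$, and then a word $J$ with $\pi(H_J)\subset f(B)\setminus f(\partial B)$. Restrict $f$ to $\Omega=B\cap f^{-1}(\pi(\inte H_J))$ and compose it with the map induced by the similarity $\varphi_J^{-1}$. If $\varphi_J$ reverses orientation, reflect $\Omega$ as well. We obtain a quasiregular surjection
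\[
f\colon\Omega\to\pi(\inte H)
\]
on a bounded open set. By (b), there is $N$ such that each point of $M$ has at most $N$ preimages in $\Omega$. Let $\Delta$, $\delta$, and $j$ be as in Proposition \ref{prop:surface}.

Fix a core $\Gamma$ and an open neighborhood $A$ of $\Gamma$ with $\bar A\subset\inte H\setminus L_1$. Decrease $\delta$ so that $\Gamma+y$ is a core contained in $A$ for $|y|<\delta$. Set
\[
\Omega_k=\bigcup_{|I|=k}f^{-1}(\varphi_I(A)),\qquad u_k=\varphi_I^{-1}\circ f\ \text{ on }f^{-1}(\varphi_I(A)).
\]
The open sets $\Omega_k\subset\Omega$ are disjoint. Below, $C$ denotes constants independent of $k$.

The maps $\varphi_I$ are similarities for $g$, and $g$ is comparable to the Euclidean metric on $A$. Hence $u_k\colon\Omega_k\to A\subset\R^3$ satisfies $|Du_k|^3\le C|J_{u_k}|$. It takes each value at most $Nm^k$ times, so (c) gives
\begin{equation}\label{eq:upper}
\int_{\Omega_k}|Du_k|^3\le Cm^k.
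\end{equation}

For a triangle $T$ of $\Delta$ and an edge $e$ of $\Gamma$, let
\[
n_{T,e}(x,y)=\#\{z\in(T+x)\cap\Omega_k: u_k(z)\in e+y\}.
\]
For $k>j$ and $|x|,|y|<\delta$, Proposition \ref{prop:surface} applied to the core $\Gamma+y$ gives
\begin{equation}\label{eq:count}
w_k\le\sum_{T,e}n_{T,e}(x,y).
\end{equation}
For almost every $x$, the restriction of $u_k$ to the plane of $T+x$ is in $W^{1,3}_\loc$. Let $Q$ be the orthogonal projection onto $e^\perp$. Integrate in $y$, first in the direction of $e$ and then over $e^\perp$, and apply (c) to the planar map $Q\circ u_k$:
\begin{align*}
\int_{\R^3}n_{T,e}(x,y)\,dy
&\le\operatorname{length}(e)\int_{e^\perp}\#\{z\in(T+x)\cap\Omega_k:Qu_k(z)=y'\}\,dy'\\
&\le\operatorname{length}(e)\int_{(T+x)\cap\Omega_k}|Du_k|^2\,d\mathcal H^2.
\end{align*}
By Fubini's theorem, the integral of the last expression over $x\in\R^3$ equals $\operatorname{length}(e)\operatorname{area}(T)\int_{\Omega_k}|Du_k|^2$. We now integrate \eqref{eq:count} over $|x|,|y|<\delta$ and use H\"older's inequality and \eqref{eq:upper}:
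\[
w_k\le C\int_{\Omega_k}|Du_k|^2\le C|\Omega_k|^{1/3}m^{2k/3}.
\]
Therefore $\sum_{k>j}w_k^3/m^{2k}\le C\sum_k|\Omega_k|\le C|\Omega|<\infty$, contrary to the hypothesis.\qed

\subsection{Proof of Proposition \ref{prop:liouville}}
We construct a smooth $2$-form $\eta$ on $M$ such that
\begin{equation}\label{eq:eta}
d\eta=\rho\,\mathrm{vol}_g,\qquad\rho>0,\qquad|\eta|^{3/2}\le C\rho.
\end{equation}
Put $U=\inte H\setminus L_\infty$. For a form $\tau$ compactly supported in $U$, write $\tau_I=\pm(\varphi_I)_*\tau$, with the minus sign when $\varphi_I$ reverses orientation.

Choose non-negative $3$-forms $\nu$ and $\nu'$ of integral $1$, compactly supported in $U$ and $M$ respectively, with $\nu>0$ on $L_1\setminus\inte L_2$ and $\nu'>0$ on $\bS^3\setminus\inte L_1$. On a connected oriented manifold, a compactly supported top form of integral zero has a compactly supported primitive. So there are $2$-forms $\theta$ and $\theta'$, compactly supported in $U$ and $M$ respectively, with
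\[
d\theta=m\nu-\sum_{i=1}^m\nu_i,\qquad d\theta'=\nu'-\nu.
\]
The sum $\eta=\theta'+\sum_I\theta_I$ over all words is locally finite in $M$. Since $m\ge2$,
\[
d\eta=\nu'+(m-1)\sum_I\nu_I>0.
\]

Choose $s\ge1$ so that the supports of $\theta$ and $\theta'$ miss $L_s$. Then $\varphi_i^*\eta=\pm\eta$ near $L_s\setminus L_\infty$. The ratio $|\eta|^{3/2}/\rho$ does not change when $g$ is scaled, so on $L_s\setminus L_\infty$ it is invariant under every $\varphi_i$. It therefore takes all its values on the compact set $\bS^3\setminus\inte L_{s+1}$. This proves \eqref{eq:eta}.

Let $\psi\ge0$ be a compactly supported Lipschitz function on $\R^3$, and put $E=\int\psi^3f^*d\eta=\int\psi^3(\rho\circ f)J_f$. By \eqref{eq:qr} and \eqref{eq:eta}, we have $|f^*\eta|^{3/2}\le C(\rho\circ f)J_f$. Since $f$ is continuous and in $W^{1,3}_\loc$, we may integrate by parts:
\[
E=-3\int\psi^2\,d\psi\wedge f^*\eta\le CE^{2/3}\Big(\int|\nabla\psi|^3\Big)^{1/3}.
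\]
Thus $E\le C\int|\nabla\psi|^3$. Let $\psi=1$ for $|x|\le R$ and $\psi=0$ for $|x|\ge R^2$, with $\psi$ affine in $\log|x|$ in between. Then $\int|\nabla\psi|^3=4\pi(\log R)^{-2}\to0$ as $R\to\infty$. Hence $J_f=0$ almost everywhere, and $f$ is constant by \eqref{eq:qr}.\qed

\end{document}
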